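\documentclass{amsart}
\usepackage{amsmath,amssymb}
\input xy
\xyoption{all}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}
\title{The number of polytopes of each rank for $S_n$ and $A_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of abstract regular polytopes of rank $r\geq3$ is $((n-r)!)^{1/4}e^{o(n-r)}$ for the symmetric group $S_n$ and $((n-2r)!)^{1/4}e^{O(n)}$ for the alternating group $A_n$, uniformly in $r$. This answers asymptotically two enumeration problems of Leemans. It also determines, up to a subexponential factor, the sequence $1,1,7,9,35,48,135,\ldots$ of Cameron, Fernandes and Leemans.
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a group with an ordered generating set of involutions $\rho_0,\ldots,\rho_{r-1}$ such that $\rho_i\rho_j=\rho_j\rho_i$ whenever $|i-j|>1$. It is a \emph{string C-group} of \emph{rank} $r$ if it also has the \emph{intersection property}
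\[\langle\rho_i:i\in I\rangle\cap\langle\rho_i:i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle\qquad(I,J\subseteq\{0,\ldots,r-1\}).\]
These objects correspond bijectively to the abstract regular polytopes of rank $r$ \cite[Section 2E]{ARP}. We write $N(G,r)$ for the number of them with group $G$, up to isomorphism and duality. We put $\Gamma_{[a,b]}:=\langle\rho_i:a\leq i\leq b\rangle$, and define $\Gamma_{\leq b}$ and $\Gamma_{\geq a}$ similarly. An empty range of indices gives the trivial group.

For symmetric and alternating groups it is known when $N(G,r)$ is nonzero. Fernandes and Leemans showed that $N(S_n,r)\geq1$ for $3\leq r\leq n-1$ \cite{fl}, and that $N(A_n,r)\geq1$ for $n\geq12$ and $3\leq r\leq\frac{n-1}{2}$ \cite{fl2}. Cameron, Fernandes, Leemans and Mixer \cite{CFLM} proved that the second range cannot be extended. Leemans \cite[Problems 1 and 2]{survey} then asked for the enumeration of the string C-groups of each rank for both families. Kiefer and Leemans \cite{KL} had made a start by counting pairs of commuting involutions, and the four highest ranks for $S_n$ had been classified in \cite{fl,extension}. The strongest result in this direction is the following.

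\begin{thm}[Cameron, Fernandes and Leemans \cite{CFL}]\label{stable}
For each $\kappa\geq1$ there is an integer $c_\kappa$ such that $N(S_n,n-\kappa)=c_\kappa$ whenever $n\geq2\kappa+3$.
\end{thm}

The values $c_1,\ldots,c_7$ are $1,1,7,9,35,48,135$ \cite{CFL}. To our knowledge the growth of this sequence has not been determined, nor has that of $N(S_n,r)$ or $N(A_n,r)$ for $r$ proportional to $n$. We prove the following two theorems. Throughout the paper, all implied constants are absolute.

\begin{thm}\label{mainS}
If $3\leq r\leq n-2$ and $\kappa=n-r$, then
\[N(S_n,r)=(\kappa!)^{1/4}\,e^{O(\kappa/\log\kappa)}.\]
In particular $c_\kappa^{1/\kappa}\sim(\kappa/e)^{1/4}$ as $\kappa\to\infty$.
\end{thm}

\begin{thm}\label{mainA}
If $n\geq12$ and $3\leq r\leq\frac{n-1}{2}$, then
\[N(A_n,r)=((n-2r)!)^{1/4}\,e^{O(n)}.\]
\end{thm}

Thus, if $r/n\to\alpha$ within these ranges, $\log N(G,r)/(n\log n)$ tends to $(1-\alpha)/4$ for $S_n$ and to $(1-2\alpha)/4$ for $A_n$. We do not obtain exact formulas, and when $n-2r=O(n/\log n)$ the second theorem says only that $N(A_n,r)$ is at most exponential in $n$.

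The exponent $1/4$ is familiar from subgroup growth. M\"uller's theorem on free products \cite{Muller} gives it for $(C_2\times C_2)*C_2$, and so implies our upper bounds in rank $3$. Baik, Petri and Raimbault \cite{BPR} proposed a formula for the coefficient of $n\log n$ for any fixed right-angled Coxeter group, and for the string relations it also gives $1/4$. In our problem the number of generators grows with $n$, and the intersection property has to be taken into account.

Our method has features in common with the \emph{fracture graphs} of \cite{extension,CFLM}. Draw an edge with label $j$ between any two points interchanged by $\rho_j$. A fracture graph keeps, for each $j$, one such edge joining different orbits of the group generated by the other generators. In \cite{CFLM} the rank is bounded by counting these edges, after propagating them along the squares forced by commutation. We use a one-sided analogue, the \emph{fracture tree}, whose $j$-edges join different orbits of $\Gamma_{\leq j-1}$. It exists even when no fracture graph does. The number of possibilities for $\Gamma$ is governed by the edges that are neither in this tree nor forced by commutation.

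Fracture trees are introduced in Section~\ref{s:tree} and used in Section~\ref{s:count} to obtain the upper bound for $S_n$. Section~\ref{s:alt} gives the upper bound for $A_n$, by showing that each label then counts twice on average, as it does in the $2$-fracture graphs of \cite{CFLM}. The lower bounds are proved in Section~\ref{s:lower}.

\section{Fracture trees}\label{s:tree}

In Sections~\ref{s:tree} to~\ref{s:alt}, $\Gamma$ is a string C-group of rank $r$ which is a primitive permutation group on a set $\Omega$ of $n$ points, with $n$ large.

A \emph{$j$-orbit} is an orbit of $\Gamma_{\leq j}$, and $j$ is its \emph{level}. Orbits of different levels are regarded as different, even when they are equal as sets. An orbit with one point is \emph{trivial}; all orbits of negative level are trivial. Let $h$ be minimal such that $\Gamma_{\leq h}$ is transitive, and put $\rho_r:=1$. We consider only levels up to $h+1$.

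\begin{prop}\label{base}
\begin{enumerate}
\item[(a)] We have $r-2-\log_2n\leq h\leq r-1$. Given $\rho_0,\ldots,\rho_h$, there are at most $n^{\log_2n}$ possibilities for $(\rho_{h+2},\ldots,\rho_{r-1})$.
\item[(b)] If $O$ is a $j$-orbit with $1<|O|<n$, then for some $g\in\Gamma_{\geq j+2}$ the $j$-orbit $Og$ is not invariant under $\rho_{j+1}$.
\item[(c)] There is a point whose $j$-orbits $X_j$ satisfy $X_{-1}\subsetneq X_0\subsetneq\cdots\subsetneq X_h=\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\Gamma_{\geq h+2}$ centralises a transitive group, so it has order at most $n$. By the intersection property its order is at least $2^{r-h-2}$. This gives (a). If (b) failed, the sets $Og$ would form a nontrivial block system for $\Gamma$.

For (c), start with a point moved by $\rho_0$. Suppose that the orbits of $x$ increase strictly up to level $j<h$. The same is true of $xg$ for every $g\in\Gamma_{\geq j+2}$, and by (b) we can choose $g$ so that they also increase at level $j+1$.
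\end{proof}

We fix such a point, and call $X_{-1},\ldots,X_{h+1}$ the \emph{base} orbits.

\subsection{Children and ports}
Let $P$ be a $j$-orbit with $j\geq0$. Its \emph{children} are the $(j-1)$-orbits in it, and its \emph{ports} are the $(j-2)$-orbits in it. Since $\rho_j$ centralises $\Gamma_{\leq j-2}$, it permutes the ports by isomorphisms of $\Gamma_{\leq j-2}$-sets. Its action on a port is therefore determined by the image of one point. A port is \emph{fixed} if $\rho_j$ maps it to itself.

Let $\mathcal G(P)$ be the multigraph whose vertices are the children of $P$, with one edge for each pair of ports interchanged by $\rho_j$. This edge joins the children containing the two ports, and may be a loop. The graph $\mathcal G(P)$ is connected. An edge is \emph{short} if its ports are trivial.

We say that $P$ is \emph{branching} if it has at least two children, and \emph{idle} if it is nontrivial and has only one. An idle orbit is \emph{fresh} if its child is branching. So $X_0,\ldots,X_h$ are branching and $X_{h+1}$ is fresh.

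We call $P$ a \emph{zigzag} of \emph{length} $m\geq0$ if its edges with labels at most $j$ form the following path on $2m+2$ points.
\[\xymatrix@-.6pc{*+[o][F]{}\ar@{-}[r]^{j}&*+[o][F]{}\ar@{-}[r]^{j-1}&*+[o][F]{}\ar@{-}[r]^{j}&*+[o][F]{}\ar@{.}[r]&*+[o][F]{}\ar@{-}[r]^{j-1}&*+[o][F]{}\ar@{-}[r]^{j}&*+[o][F]{}}\]
A zigzag of length $0$ is a \emph{pair}. The children of a zigzag of length $m$ are its two end points and $m$ pairs. As a $\Gamma_{\leq j}$-set it is determined by $j$ and $m$, and it has two automorphisms.

For every $P$, choose a spanning tree $\mathcal T(P)$ of $\mathcal G(P)$ with as many short edges as possible. Representing each edge of each $\mathcal T(P)$ by one transposition of the corresponding generator gives a spanning tree on $\Omega$. This is our \emph{fracture tree}.

A \emph{ring} of $P$ is a component of the subgraph of short edges of $\mathcal G(P)$ which is a cycle (possibly of length $1$ or $2$) and whose vertices are all zigzags. Exactly one edge of each ring lies outside $\mathcal T(P)$, and we call these edges \emph{cheap}. If $\mathcal G(P)$ has no ring but is not a tree, we declare one arbitrary edge outside $\mathcal T(P)$ to be cheap. All other edges outside $\mathcal T(P)$ are \emph{expensive}. Let $z$ be the total number of expensive edges, over all orbits.

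\subsection{Weights}
For a branching or fresh orbit $P$, let $b$, $b'$, $f$ and $q$ be its numbers of trivial children, idle children, fixed ports and cheap edges. Its \emph{weight} is
\[w(P):=\begin{cases}b+2b'+2f+4q-2&\text{if $P$ is branching,}\\2f+4q-4&\text{if $P$ is fresh.}\end{cases}\]

\begin{prop}\label{total}
The sum of all the weights is $n-4z-2$.
\end{prop}
\begin{proof}
Let $o_j$ be the number of $j$-orbits. Let $f_j$ and $t_j$ be their total numbers of fixed ports and of non-tree edges. Counting ports gives $o_{j-2}=f_j+2(o_{j-1}-o_j+t_j)$, that is,
\[f_j+2t_j-o_j=(o_{j-2}-o_{j-1})-(o_{j-1}-o_j).\]
The right side sums to $0$ over $0\leq j\leq h+1$. An orbit which is neither branching nor fresh has a single port and contributes nothing to the left side. Hence the sum of $2f+4q-2$ over the branching and fresh orbits is $-4z$.

Each point occurs exactly once as a trivial child of a branching orbit, so $\sum b=n$. Each fresh orbit other than $X_{h+1}$ occurs, as a set, exactly once as an idle child of a branching orbit. So there are $1+\sum b'$ fresh orbits, and the formula follows.
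\end{proof}

A level $j$ is \emph{steady} if $2\leq j\leq h$ and the port $X_{j-2}$ of $X_j$ is fixed. If this port is not fixed then $|X_j|\geq2|X_{j-2}|$. Hence there are at least $h-1-2\log_2n$ steady levels.

\begin{prop}\label{local}
\begin{enumerate}
\item[(a)] Every weight is nonnegative.
\item[(b)] Let $P$ be branching of weight $0$. Then $P$ has no fixed port and $\mathcal G(P)$ is a path with trivial ends. Either $P$ is a zigzag or it has a branching child of positive weight.
\item[(c)] If $j$ is steady then $w(X_j)\geq1$. If equality holds, then $X_{j-2}$ is the only fixed port and $\mathcal G(X_j)$ is a path from $X_{j-1}$ to a trivial child.
\end{enumerate}
In (b), and in the case of equality in (c), every nontrivial child has exactly two children.
\end{prop}
\begin{proof}
A fresh orbit has at least two ports, so $f\geq2$ or $q\geq1$. Let $P$ be branching. If $q\geq1$ then $w(P)\geq2$. Otherwise $\mathcal G(P)$ is a tree with at least two leaves. A trivial leaf contributes $1$ to $b+2b'+2f$. Any other leaf is idle or contains a fixed port, and so contributes at least $2$. This gives (a), (c), the first assertion of (b) and the final statement.

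In particular, a branching orbit of weight $0$ with two children is a pair. So if all inner vertices of the path in (b) have weight $0$, then $P$ is a zigzag.
\end{proof}

\subsection{Special orbits}
We call $j$ and $X_j$ \emph{plain} if $j$ is steady, $w(X_j)=1$ and $X_j$ has two children. In that case $X_{j-1}=X_{j-2}\cup\{x\}$ and $X_j=X_{j-1}\cup\{x\rho_j\}$ for some point $x$. A branching or fresh orbit is \emph{special} if it is neither a zigzag nor plain. Only special orbits can have a non-tree edge, or an edge which is not short.

The \emph{excess} of $P$ is $w(P)-1$ if $P=X_j$ with $j$ steady, and $w(P)$ otherwise. Put
\[D:=n-h-4z+3\log_2n.\]
By Propositions~\ref{total} and~\ref{local}, the excesses are nonnegative integers with sum at most $D-\log_2n$. In particular $\log_2n\leq D\leq2n$.

\begin{prop}\label{special}
The sum of $1+b+b'+f+q$ over the special orbits is $O(D)$.
\end{prop}
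\begin{proof}
Each term is at most $w(P)+5$, so it suffices to show that $O(D)$ special orbits have excess $0$.

There are $O(\log n)$ base orbits at levels which are not steady. Suppose that $j$ is steady and $X_j$ is special of weight $1$. Then $X_j$ has at least three children. By Proposition~\ref{local}, either $j+1$ is not steady or $X_{j+1}$ has positive excess. So there are $O(D)$ such $j$.

A special branching orbit of weight $0$ which is not a base orbit has a child of positive excess, by Proposition~\ref{local}(b). This deals with all branching orbits. Finally, zigzags and plain orbits have $b'=0$, so the number $1+\sum b'$ of fresh orbits is $O(D)$ as well.
\end{proof}

\begin{coro}\label{few}
Each of the following sets has size $O(D)$:
\begin{enumerate}
\item[(a)] the levels which are not plain;
\item[(b)] the children of special orbits, other than zigzags;
\item[(c)] the tree edges which are not short;
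\item[(d)] the expensive edges whose ports are not zigzags.
\end{enumerate}
\end{coro}
\begin{proof}
For (a), note that $X_j$ is not a zigzag when $j\geq2$. A child as in (b) is trivial, idle, special or plain, and an orbit has at most one plain child.

The number of edges in (c) belonging to $P$ is one less than the number of components of its subgraph of short edges. A zigzag child contains exactly two trivial ports. So each component is a ring, or contains a fixed port, or contains a child as in (b). This proves (c).

For (d), we first count short edges. Deleting the short edges at children as in (b) destroys all cycles of short edges except the rings. So the number of short expensive edges is at most the number of trivial ports in those children. A special child $O$ contains $b(O)$ trivial ports, and the others contain at most one. The total is $O(D)$.

Now let $Q$ be a port on an expensive edge of $\mathcal G(P)$, with $Q$ neither trivial nor a zigzag. The child $O$ containing $Q$ lies on a cycle, so it is branching, and it is not a zigzag. If $O$ is special then $Q$ is counted in (b). If $O$ is plain then $Q$ is the base port of the special orbit $P$.
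\end{proof}

\section{$\Gamma$ is primitive: the upper bound}\label{s:count}

In this section we fix $n$, $r$, $h$ and $z$, and count the possibilities for $\Gamma$ up to conjugacy in $S_n$. Call a quantity \emph{small} if it is at most $\exp O(\sqrt{nD})$. Since $\log x\leq2\sqrt x$, the number $(Cn/d)^d$ is small when $C$ is a constant and $d=O(D)$. Hence so are $(Cn)^d/d!$ and the number of subsets of size $O(D)$ in a set of size $O(n)$. Also $n^{O(\log n)}$ is small.

For an $i$-orbit $Q$, let $a(Q)$ be the number of its automorphisms as a $\Gamma_{\leq i}$-set.

\begin{prop}\label{aut}
If $Q_1,\ldots,Q_d$ are nontrivial orbits, distinct as sets, then $\prod_t a(Q_t)\leq(4n)^d/d!$.
\end{prop}
\begin{proof}
In this proof orbits are regarded as sets. They form a tree under inclusion. Let $Q'$ be a largest orbit properly contained in $Q$, and put $\lambda(Q):=|Q|-|Q'|$. The automorphisms of $Q$ act semiregularly, and they preserve $Q\setminus Q'$ if $|Q'|>|Q|/2$. So $a(Q)\leq2\lambda(Q)$.

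Fix $s>0$, and let $\nu(Q)$ be the number of nontrivial orbits $R\subseteq Q$ with $\lambda(R)\geq s$. We claim that $\nu(Q)=0$ or $\nu(Q)\leq2|Q|/s-1$. Use induction, and consider the maximal orbits $O\subsetneq Q$ with $\nu(O)>0$. If there are none, or at least two, the claim is immediate. If there is exactly one, then either $\nu(Q)=\nu(O)$, or $\nu(Q)=\nu(O)+1$ and $|Q|\geq|O|+s$. This proves the claim.

Taking $Q=\Omega$, we see that the $t$-th largest of the numbers $\lambda(Q_1),\ldots,\lambda(Q_d)$ is at most $2n/t$.
\end{proof}

\subsection{The record of $\Gamma$}
We describe a record from which $\rho_0,\ldots,\rho_{h+1}$ can be rebuilt, the points being numbered as they are introduced. An $i$-orbit is \emph{known} once its points are numbered and the action of $\rho_0,\ldots,\rho_i$ on them is determined. We start with $X_{-1}$, and \emph{complete} $X_{j-1}$ to $X_j$ for $j=0,\ldots,h+1$.

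To complete a known child to the $j$-orbit $P$ containing it, repeat the following step as long as possible. Among the untreated ports in known children of $P$, take the port $Q$ containing the least point, and treat it by writing one of five letters.
\begin{itemize}
\item Write $\mathsf F$, $\mathsf C$ or $\mathsf E$ if $Q$ is fixed, on a cheap edge or on an expensive edge, respectively.
\item Otherwise $Q$ lies on an edge of $\mathcal T(P)$ leading to a new child $O$. Number the points of $Q\rho_j$ in the order of their preimages, and regard this port as treated. It is now known, being a copy of $Q$. There are two cases.
\begin{itemize}
\item Suppose that $Q$ is trivial, that $O$ is a zigzag, and that $O$ and all its nontrivial children are ports on expensive edges. Write $\mathsf Z$, and append the length of $O$ to a list kept for level $j-1$. As $Q\rho_j$ is an end of $O$, this makes $O$ known.
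\item In every other case write $\mathsf T$, and recursively complete $Q\rho_j$ to $O$. (For $j=0$ there is nothing to do.)
\end{itemize}
\end{itemize}
When no untreated port is left, all children of $P$ are known. We finish by recording the action of $\rho_j$ on the ports marked $\mathsf F$, $\mathsf C$ or $\mathsf E$.

There is one exception. For a plain orbit $X_j$ we write no letters, and record only the action of $\rho_j$ on $X_{j-2}$. The set of plain levels is part of the record.

The \emph{expected} letter is $\mathsf Z$ at a trivial port and $\mathsf E$ at a nontrivial port.

\begin{prop}\label{letters}
The record has $O(n)$ letters, of which $O(D)$ are unexpected.
\end{prop}
\begin{proof}
Consider the letters $\mathsf T$ for which $O$ is nontrivial. By Corollary~\ref{few}(c), only $O(D)$ of them have $Q$ nontrivial. If $Q$ is trivial, then $O$ is branching and is not a base orbit, so it is special or a zigzag. The first possibility occurs $O(D)$ times.

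In the second, $O$ or one of its nontrivial children is a port which is not on an expensive edge. The orbit having this port has a branching child and a nontrivial non-base port, so it is special. Now a nontrivial port of a special orbit which is not on an expensive edge is fixed, or on a cheap edge, or on a tree edge which is not short. There are $O(D)$ such ports, and each accounts for at most two zigzags $O$.

With Corollary~\ref{few}(a), this shows that only $O(D)$ nontrivial orbits, apart from the plain ones, are completed. Each letter $\mathsf T$ with $O$ trivial comes from a trivial child of one of them. There are $O(D)$ of these, by Proposition~\ref{special} and because a zigzag has two trivial children. Hence there are $O(D)$ letters $\mathsf T$, and $O(D)$ completions in which letters are written.

An orbit which is not special has at most one fixed port and no cheap edge. So Proposition~\ref{special} gives $O(D)$ letters $\mathsf F$ and $\mathsf C$. The unexpected letters $\mathsf E$ are bounded by Corollary~\ref{few}(d). Finally, every $\mathsf Z$ introduces a new point, and there are at most $2z\leq n$ letters $\mathsf E$.
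\end{proof}

\subsection{The number of records}

\begin{prop}\label{count}
For given $n$, $r$, $h$ and $z$, the number of possibilities for $(\rho_0,\ldots,\rho_{r-1})$ up to conjugacy is at most $((4z)!)^{1/4}\exp O(\sqrt{nD})$.
\end{prop}
\begin{proof}
By Proposition~\ref{base}(a) it suffices to count records. The number of choices for the set of plain levels, and for the positions and values of the unexpected letters, is small. We fix these data. During the reconstruction they determine every letter.

Let $\ell_{i,m}$ be the number of zigzags of level $i$ and length $m$ marked $\mathsf E$, and let $\ell^*$ be the number of other ports marked $\mathsf E$. Put $\ell_i:=\sum_m\ell_{i,m}$ and $\ell:=\sum_i\ell_i$. Then $\ell+\ell^*\leq2z$, and $\ell^*=O(D)$ by Corollary~\ref{few}(d).

Let $p_{i,m}$ be the number of entries $m$ in the list for level $i$, and put $p_i:=\sum_mp_{i,m}$. If $\mathsf Z$ is written while completing $P$, then the orbit having $P$ as a child is also completed. So the new zigzag and its nontrivial children are all marked $\mathsf E$ later. Therefore
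\begin{equation}\label{eq:pl}
p_{i,m}\leq\ell_{i,m},\qquad\sum_m mp_{i,m}\leq\ell_{i-1}.
\end{equation}

Expensive edges occur only in special orbits, so $\ell_i\neq0$ for $O(D)$ levels $i$. A point lies in at most two zigzags, so the integers $n_i:=\sum_m(m+1)\ell_{i,m}$ have sum at most $n$. The number of choices for $(n_i)$ is thus small. The $\ell_{i,m}$ describe a partition of $n_i$, and there are at most $e^{3\sqrt{n_i}}$ such partitions. Since $\sum\sqrt{n_i}=O(\sqrt{nD})$, the number of choices for $(\ell_{i,m})$ is small. The same argument applies to $(p_{i,m})$. We fix these two arrays and $\ell^*$.

\smallskip\noindent\underline{The lists.} There are $M_i:=p_i!/\prod_mp_{i,m}!$ lists for level $i$. Multinomial coefficients are nondecreasing in each argument, so $M_i\leq\ell_i!/\prod_m\ell_{i,m}!$. Also, by \eqref{eq:pl}, a list consists of $p_i\leq\ell_i$ nonnegative integers with sum at most $\ell_{i-1}$. Hence
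\[M_i\leq\binom{\ell_{i-1}+\ell_i}{\ell_i}\leq\binom{\ell_0+\cdots+\ell_i}{\ell_i}.\]
Multiplying the two bounds together, over all $i$, gives
\begin{equation}\label{eq:lists}
\prod_iM_i\leq\Big(\ell!\Big/\prod_{i,m}\ell_{i,m}!\Big)^{1/2}.
\end{equation}

Now fix the lists. The rest of the record is a sequence of choices, the options at each step being determined by the earlier ones. If the product of the numbers of options is at most $B$ along every record under consideration, then there are at most $B$ such records. Indeed, uniform random choices produce each of them with probability at least $1/B$. We bound this product.

\smallskip\noindent\underline{Fixed ports and cheap edges.} The partner of a port marked $\mathsf C$ is determined. Either it is the only other such port of $P$, or it is the only other one in the same component of the short edges of $\mathcal T(P)$. So a port $Q$ marked $\mathsf F$ or $\mathsf C$ gives at most $a(Q)$ options, as does the port $Q=X_{j-2}$ at a plain level $j$.

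If $j-2$ is plain then $X_{j-2}$ has a unique trivial child, and so $a(X_{j-2})=1$. Hence only $O(D)$ of these factors exceed $1$. A given set $Q$ occurs at most three times among them. It is a port of a strictly larger orbit at no more than two levels. It is a port of a completed orbit equal to $Q$ only when its points have just been numbered. By Proposition~\ref{aut}, the product of the factors is small.

\smallskip\noindent\underline{Expensive edges.} There are $(t-1)!!\,2^{t/2}\leq(t!\,2^t)^{1/2}$ ways to match $t$ isomorphic zigzags by isomorphisms. For the other ports we repeatedly choose the image of the least point not yet matched. Over all completions this gives at most
\[n^{\ell^*/2}\Big(2^\ell\prod_{i,m}\ell_{i,m}!\Big)^{1/2}\]
options.

\smallskip
Multiplying by \eqref{eq:lists}, we obtain the bound $n^{\ell^*/2}(2^\ell\ell!)^{1/2}$, up to a small factor. Since $n^{\ell^*}/\ell^*!$ is small and $\ell+\ell^*\leq2z$, we may replace this by $(4^z(2z)!)^{1/2}$. That is at most $((4z+1)!)^{1/4}$, because $\binom{4z}{2z}\geq16^z/(4z+1)$.
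\end{proof}

\begin{coro}\label{upperS}
The upper bound in Theorem~\ref{mainS} holds.
\end{coro}
\begin{proof}
By Theorem~\ref{stable} we may assume that $n\leq2\kappa+3$, and then that $\kappa$ is large. Put $\kappa_1:=\kappa+\lceil2+4\log_2n\rceil$. Proposition~\ref{base}(a) gives $4z\leq\kappa_1-D$. The product of the $d$ largest factors of $\kappa_1!$ is at least $(\kappa_1/e)^d$, so
\[(4z)!\leq\kappa!\,n^{O(\log n)}(\kappa/e)^{-D}.\]
For any constant $C$ we have $C\sqrt{nD}-\frac D4\log(\kappa/e)\leq C^2n/\log(\kappa/e)$. Now sum the bound of Proposition~\ref{count} over the at most $n^2$ values of $(h,z)$.
\end{proof}

\section{$\Gamma$ is alternating: the upper bound}\label{s:alt}

In this section $\Gamma=A_n$. We show that the levels have average weight at least $2-O(\frac{\log n}{h})$. We need the following standard fact, which is used again in Section~\ref{s:lower}.

\begin{prop}\label{grow}
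Let $G$ be a finite permutation group containing $\Alt(J)$, where $|J|\geq3$. If $G$ is generated by elements $g$ with $Jg\cap J\neq\emptyset$, then $G$ contains the alternating group of the orbit containing $J$.
\end{prop}
\begin{proof}
Choose $M\supseteq J$ maximal with $\Alt(M)\leq G$. If $Mg$ meets $M$, then $\Alt(M)$ and $\Alt(Mg)$ generate $\Alt(M\cup Mg)$. So every generator preserves $M$.
\end{proof}

\subsection{Necks}
A level $p$ with $2\leq p\leq h$ is a \emph{neck} if $X_{p-1}$ is the only nontrivial $(p-1)$-orbit and $X_p=X_{p-1}\cup\{y_p\}$ for some point $y_p$. It is a \emph{double neck} if $p+1$ is also a neck. Necks correspond to the case of \cite[Section 5]{CFLM}, where a label has a single fracture edge. As in that paper, we use the intersection property by locating an alternating group inside a dihedral group.

Let $p$ be a neck and put $x_p:=y_p\rho_p$. Then $\{x_p\}$ is a child of $X_{p-1}$, so $\rho_{p-1}$ moves $x_p$. The group $\Gamma_{\geq p+1}$ preserves $X_{p-1}$, the support of $\Gamma_{\leq p-1}$. The group $\Gamma_{\geq p+2}$ then preserves $X_p$ and fixes $y_p$. As it centralises $\Gamma_{\leq p}$, it fixes $X_p$ pointwise.

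\begin{prop}\label{neck}
All double necks $p$, with a bounded number of exceptions, have the following properties.
\begin{enumerate}
\item[(a)] $|X_{p-2}|\geq4$ and $\Alt(X_{p-2})\leq\Gamma_{\leq p-2}$.
\item[(b)] For $a\in\{p-2,p-1\}$, the orbit of $x_p$ under $\langle\rho_a,\rho_{a+1}\rangle$ has at most three points.
\end{enumerate}
\end{prop}
\begin{proof}
We may suppose that there are more than six double necks. Let $t\leq h-2$ be one of them. Put $v:=y_{t+1}=y_t\rho_{t+1}$, and let $g$ be the conjugate of $\rho_{t-1}$ by $\rho_t\rho_{t+1}$. The support of $g$ contains $v$ and lies in $X_{t-1}\cup\{v\}$. The generator $\rho_{t+2}$ fixes $X_t$ pointwise, and moves $v$ because $X_{t+2}\neq X_{t+1}$. So the two supports meet in one point. Hence $[g,\rho_{t+2}]$ is a $3$-cycle in $\Gamma_{[t-1,t+2]}$ with support $J_t:=\{vg,v,v\rho_{t+2}\}$.

First take $t$ minimal, and let $s$ be the least neck with $s\geq t+2$. The group $\Gamma_{\leq s}$ is $2$-transitive on $X_s$ and contains this $3$-cycle, so it contains $\Alt(X_s)$ by Jordan's theorem. Every generator preserves $X_s$ or $X_{s-1}$. By Proposition~\ref{grow},
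\begin{equation}\label{eq:left}
\Alt(X_j)\leq\Gamma_{\leq j}\qquad(j\geq s).
\end{equation}

Now take $t\leq h-2$ maximal. All but at most six double necks satisfy $s+2\leq p<t$. For these, (a) follows from \eqref{eq:left}. Moreover $\rho_{t+1}$ centralises $\Alt(X_{t-1})$, so it fixes $X_{t-1}$ pointwise. Thus $\rho_i$ fixes $v$ if $i\leq t$, and fixes $vg$ if $i>t$. Applying Proposition~\ref{grow} to $J_t$, we get $\Alt(v\Gamma_{\geq a})\leq\Gamma_{\geq a}$ for $a\leq p$.

A shortest path from $v$ to $X_{p-1}$ has all its labels at least $p$, and ends at $x_p$. So $x_p\in v\Gamma_{\geq a}$. If $B$ is one of the orbits in (b), it follows that
\[\Alt(B)\leq\Gamma_{\leq a+1}\cap\Gamma_{\geq a}=\langle\rho_a,\rho_{a+1}\rangle.\]
This group is dihedral, so $|B|\leq3$.
\end{proof}

\subsection{Levels of weight one}

\begin{prop}\label{twice}
If $\Gamma=A_n$, then $4z\leq n-2r+O(\log n)$.
\end{prop}
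\begin{proof}
Let $w_j$ be the total weight of the branching $j$-orbits. By Propositions~\ref{base}(a), \ref{total} and~\ref{local}(a), it suffices to prove that $\sum w_j\geq2h-O(\log n)$.

Call $j$ \emph{good} if all levels within distance $4$ of $j$ are steady and none is an exception in Proposition~\ref{neck}. All but $O(\log n)$ levels are good, and a good level has $w_j\geq1$. Call a good level \emph{thin} if $w_j=1$. We shall assign each thin level to another level, in such a way that a level $i$ receiving $d\geq1$ of them has $w_i\geq2+d$. This will prove the proposition.

Let $j$ be thin. Then $X_j$ has weight $1$ and all other branching $j$-orbits have weight $0$, so Proposition~\ref{local} describes them all.

\smallskip\noindent\underline{Case 1: some branching $j$-orbit has an edge which is not short.} Assign $j$ to $i=j-1$. Take a maximal subpath consisting of such edges. Each of its two end vertices is an $i$-orbit with two children. If that vertex is $X_i$, both children are nontrivial, so $w(X_i)\geq2$. Otherwise one child is trivial and the other is branching, so the weight is at least $1$. Since $w(X_i)\geq1$ in any case, $w_i\geq3$.

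We also see that some non-base branching $i$-orbit has positive weight, a nontrivial child and no idle child.

\smallskip\noindent\underline{Case 2: Case 1 fails and there is an idle $j$-orbit.} Assign $j$ to $i=j+1$. By Proposition~\ref{base}(b), some branching $i$-orbit $P$ has an idle child. We claim that $P$ has excess at least $2$.

Suppose not. The formula for $w(P)$ shows that $\mathcal G(P)$ is a path ending at the idle child. If $P\neq X_i$, it starts at a trivial child and there is no fixed port. If $P=X_i$, it starts at $X_j$ and the only fixed port is $X_{j-1}$. The inner vertices have two children and weight $0$, so they are pairs. In the second case $X_j$ has two children and weight $1$, so its other child is trivial. Hence all edges of the path are short. This is impossible for the edge at the idle child.

So $w_i\geq3$. If $i$ also receives a level from Case 1, the non-base orbit found there is different from $P$, and $w_i\geq4$.

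\smallskip\noindent\underline{Case 3: neither of the above.} Now $X_{j-2}$ is the only nontrivial $(j-2)$-orbit, and $X_{j-1}$ has two children. So $j-1$ is a neck.

If $j-2$ is also a neck, then $\rho_{j-2}$ has support in $X_{j-2}$, and it fixes $X_{j-4}$ pointwise by Proposition~\ref{neck}(a). In that case $j-3$ is not a neck, since otherwise $\rho_{j-2}$ would be a transposition. So there is $p\in\{j-2,j-1\}$ such that $p,\ldots,j-1$ are necks and $p-1$ is not.

Let $k$ be the number of children of $X_{p-1}$. They include $X_{p-2}$ and $\{x_p\}$, and $k\geq3$ because $p-1$ is not a neck. In $\mathcal G(X_p)$ the other $k-2$ are fixed ports or lie on loops. Thus $w(X_p)=3$ if $k=3$, and $w(X_p)\geq5$ if $k\geq4$. Assign $j$ to $p$, unless $j=p+2$ and $k=3$. A neck receives nothing from Cases 1 and 2, since these require a nontrivial non-base orbit one level lower. So the required inequality holds at $p$.

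It remains to treat $j=p+2$ and $k=3$. We assign $j$ to $p-1$, which is not a neck. Let $Q$ be the third child of $X_{p-1}$. As $\rho_p$ is even, it acts nontrivially on the port $Q$, and hence without fixed points. By Proposition~\ref{neck}(b), $\rho_p$ fixes $x':=x_p\rho_{p-1}$, so $x'\in X_{p-2}$. Therefore $Q$ is not adjacent to $\{x_p\}$ in $\mathcal G(X_{p-1})$. Either this graph has a cycle, or $Q$ is a nontrivial leaf. As $X_{p-3}$ is fixed and $b=1$, the weight $w(X_{p-1})$ is odd and at least $3$.

Since $p$ is not thin, the only other level that can be assigned to $p-1$ is $p-2$, through Case 2. Suppose that this happens and that $w(X_{p-1})=3$. Then $Q$ is idle, $f=1$ and $q=0$. So the children of $X_{p-2}$ are $X_{p-3}$, $Q\rho_{p-1}$ and $\{x'\}$. As $p-2$ is thin, they form a path in this order. The points
\[x_p,\quad x',\quad x'\rho_{p-2},\quad x'\rho_{p-2}\rho_{p-1}\]
are then distinct, contrary to Proposition~\ref{neck}(b). Hence $w_{p-1}\geq5$ whenever $p-1$ receives two levels.
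\end{proof}

\begin{coro}\label{upperA}
The upper bound in Theorem~\ref{mainA} holds.
\end{coro}
\begin{proof}
Proposition~\ref{twice} gives $(4z)!\leq(n-2r)!\,n^{O(\log n)}$. Apply Proposition~\ref{count} with $D\leq2n$, and sum over $h$ and $z$.
\end{proof}

\section{The lower bounds}\label{s:lower}

We attach paths to a large group of rank $3$. Paths of transpositions are used in the same way in \cite{fl,CFL}, and parallel paths are used for alternating groups in \cite{fl2}. By \cite[Proposition 2E16]{ARP} and induction, the intersection property follows from
\begin{equation}\label{eq:ip}
\Gamma_{[a-1,b-1]}\cap\Gamma_{[a,b]}=\Gamma_{[a,b-1]}\qquad(1\leq a\leq b\leq r-1).
\end{equation}

\subsection{Symmetric groups}
Let $\kappa$ be large. Choose $\alpha\in\{1,2,3,4\}$ with $\alpha\equiv\kappa+1\pmod4$, and then $\beta\in\{0,1\}$ such that $t:=\kappa-5\alpha-2\beta$ is prime to $6$. On a set $V$ of $\kappa$ points, let the edges with labels $1$ and $2$ form the following components:
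\begin{itemize}
\item a long path $v_1,\ldots,v_t$ with labels $1,2,\ldots,1,2$;
\item $\alpha$ paths on five points with labels $1,2,1,2$;
\item $\beta$ double edges with labels $1$ and $2$.
\end{itemize}
Each of $\rho_1$ and $\rho_2$ has an odd number $(\kappa-1-\alpha)/2$ of transpositions on $V$. The order $\mu$ of $\rho_1\rho_2$ on $V$ is prime to $6$ and divisible by $5$.

For $d\geq3$ add a set $Y=\{y_0,\ldots,y_{d-1}\}$, and let $\rho_j$ interchange $y_{j-1}$ and $y_j$ for $1\leq j\leq d-1$. For $j\geq3$ this is the only transposition of $\rho_j$. Note that $\rho_1$ and $\rho_2$ are now even.
\[\xymatrix@-.6pc{\cdots\ar@{-}[r]^{2}&v_2\ar@{-}[r]^{1}&v_1\ar@{-}[r]^{0}&y_0\ar@{-}[r]^{1}&y_1\ar@{-}[r]^{2}&y_2\ar@{-}[r]^{3}&\cdots\ar@{-}[r]^{d-1}&y_{d-1}}\]

The involution $\rho_0$ interchanges $y_0$ and $v_1$. It also interchanges one $2$-edge of each of the $\alpha+\beta$ short components with a $2$-edge of the long path, in some fixed way. This leaves $s+1$ edges of label $2$ on the long path, where $s=\kappa/2-O(1)$. On the first $s$ of these, $\rho_0$ acts as an arbitrary element of order at most $2$ of $C_2\wr S_s$. The last is flipped or not, so as to give $\rho_0$ a prescribed parity. All other points are fixed by $\rho_0$.

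Generators with nonconsecutive labels commute. Let $\Phi_d$ be the transitive group that the generators define on $V\cup Y$.

\begin{prop}\label{conS}
If $\rho_0$ is even, then $\Phi_d$ is a string C-group, equal to $A_{\kappa+3}$ for $d=3$ and to $S_{\kappa+d}$ for $d\geq4$. If $\rho_0$ is odd, then $\Phi_3$ is a string C-group equal to $S_{\kappa+3}$.
\end{prop}
\begin{proof}
The element $(\rho_1\rho_2)^\mu$ is a $3$-cycle on $\{y_0,y_1,y_2\}$. So $\Gamma:=\Phi_d$ contains the alternating group by Proposition~\ref{grow}, and the parities of the generators identify it.

We check \eqref{eq:ip}, which is clear for $a=b$. Let $(a,b)=(1,2)$. The order $3\mu$ of $\rho_1\rho_2$ is odd. If the intersection were larger than $\langle\rho_1\rangle$, it would contain a nontrivial element of odd order. This element would be a rotation in both dihedral groups, and so would generate a normal subgroup of $\Phi_3$. That is impossible.

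Let $b\geq3$ and $a<b$. The group $\Gamma_{[a,b]}$ contains the transposition $\rho_b$, so
\[\Gamma_{[a,b]}=\Sym\{y_{a-1},\ldots,y_b\}\times E_a,\]
where $E_a$ is the group induced on $V$ by $\Gamma_{\geq a}$. An element of the intersection fixes $y_b$, so it lies in $\Sym\{y_{a-1},\ldots,y_{b-1}\}\times E_a$. For $b\geq4$ this group is $\Gamma_{[a,b-1]}$. For $b=3$ the element is also even. The even part of the group has order $6\mu$ if $a=1$ and order $2$ if $a=2$, so it equals $\Gamma_{[a,2]}$.
\end{proof}

\begin{coro}\label{lowerS}
The lower bound in Theorem~\ref{mainS} holds, as does the lower bound in Theorem~\ref{mainA} for $r=3$.
\end{coro}
\begin{proof}
By the existence results of \cite{fl,fl2} we may assume that $\kappa=n-r$ is large. Take $d=r$. By Stirling's formula, the number of choices for $\rho_0$ of either parity is at least
\begin{equation}\label{eq:choices}
s!/\lfloor s/2\rfloor!\geq(\kappa!)^{1/4}\kappa^{-O(1)}.
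\end{equation}
An isomorphism between two of the resulting string C-groups is conjugation by a permutation centralising $\Gamma_{\geq1}$. Such a permutation can only permute the five-point paths of $V$ and flip the double edge, so there are at most $48$ of them. Duality costs at most a further factor $2$.
\end{proof}

\subsection{Alternating groups}
Let $r\geq4$. Put $\sigma:=r-4$ if $r\neq6$, and $\sigma:=0$ if $r=6$. Thus $\sigma\equiv r\pmod2$ and $\sigma\neq2$.

Let $\rho_0,\ldots,\rho_{r-2}$ act on $V\cup Y$ as in $\Phi_{r-1}$, with $\rho_0$ even. Add a set $U=\{u_\sigma,\ldots,u_{r-2}\}$, on which $\rho_j$ acts as $(u_{j-1}\,u_j)$ for $\sigma<j\leq r-2$ and trivially for $j\leq\sigma$. Put $\Omega_1:=V\cup Y\cup U$.

Build $\Omega_2:=V'\cup Y'\cup U'$ in the same way, but with $t=5$, $\alpha=0$, $\beta=1$ and $s=0$, so that $|V'|=7$. Finally put
\[\rho_{r-1}:=(y_{r-2}\,u_{r-2})(y'_{r-2}\,u'_{r-2})\prod_{i=\sigma}^{r-3}(u_i\,u'_i).\]
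For $r\neq6$ the two halves are joined as follows.
\[\xymatrix@-.4pc{\cdots\ar@{-}[r]^{r-2}&y_{r-2}\ar@{-}[r]^{r-1}&u_{r-2}\ar@{-}[r]^{r-2}&u_{r-3}\ar@{-}[r]^{r-3}\ar@{-}[d]_{r-1}&u_{r-4}\ar@{-}[d]^{r-1}\\
\cdots\ar@{-}[r]_{r-2}&y'_{r-2}\ar@{-}[r]_{r-1}&u'_{r-2}\ar@{-}[r]_{r-2}&u'_{r-3}\ar@{-}[r]_{r-3}&u'_{r-4}}\]
All generators are even, and those with nonconsecutive labels commute. They generate a transitive group $\Gamma$ of degree $n=\kappa+2r+11$, or $n=\kappa+2r+15$ if $r=6$.

\begin{prop}\label{conA}
The group $\Gamma$ is a string C-group equal to $A_n$.
\end{prop}
\begin{proof}
The group $\Gamma_{\leq r-2}$ induces at least the alternating group on $V\cup Y$. Its other orbits are smaller, so this composition factor does not occur in its action on their union. The kernel of that action therefore contains $\Alt(V\cup Y)$. By Proposition~\ref{grow}, $\Gamma=A_n$.

We make two observations. First, $\Gamma_{\geq1}$ preserves $V$ and $V'$, and on the remaining points it commutes with the exchange of primed and unprimed points. Its action on $V$ determines its action on $V'$, because $5$ divides $\mu$. So an element of $\Gamma_{\geq1}$ which fixes $\Omega_1$ pointwise is trivial.

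Second, if $\sigma\geq1$ then $(\rho_\sigma\rho_{\sigma+1})^{3\mu}$ acts on $\Omega_1$ as $(u_\sigma\,u_{\sigma+1})$; here we use $\sigma\neq2$. So, for $1\leq a\leq\sigma<c\leq r-2$, the group induced on $\Omega_1$ by $\Gamma_{[a,c]}$ contains $\Sym\{u_\sigma,\ldots,u_c\}$.

Let $g\in\Gamma_{[a-1,b-1]}\cap\Gamma_{[a,b]}$. Then $g$ preserves $V$, $Y$ and $U$. By the first observation, it suffices to find an element of $\Gamma_{[a,b-1]}$ agreeing with $g$ on $\Omega_1$.

Suppose that $b\leq r-2$. By Proposition~\ref{conS} we may multiply $g$ by an element of $\Gamma_{[a,b-1]}$, and assume that it is trivial on $V\cup Y$. If $a>\sigma$, then $g$ acts on the $u_i$ as it does on the $y_i$, so it is trivial on $\Omega_1$. If $a\leq\sigma$, the only points of $\Omega_1$ that $g$ can move are $u_\sigma,\ldots,u_{b-1}$, and the second observation applies.

Suppose that $b=r-1$. Identify $Y'\cup U'$ with $Y\cup U$. This shows that the restriction of $g$ to $\Omega_1$ lies in $\langle K,\tau\rangle$, where $K$ is the group induced on $\Omega_1$ by $\Gamma_{[a,r-2]}$ and $\tau=(y_{r-2}\,u_{r-2})$. We must show that it lies in $K$.

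If $a>\sigma$, the conjugates of $\tau$ under $K$ are transpositions $(y_i\,u_i)$. They generate a normal subgroup of $\langle K,\tau\rangle$ in which only the identity preserves $Y$, and the claim follows. If $a\leq\sigma$, then $r\geq5$ and $K$ contains $\Sym(U)$. Hence $K$ contains $(y_{r-3}\,y_{r-2})$, and so
\[K=E_a\times\Sym\{y_{a-1},\ldots,y_{r-2}\}\times\Sym(U).\]
This group contains the restriction of $g$.
\end{proof}

\begin{coro}\label{lowerA}
The lower bound in Theorem~\ref{mainA} holds for $r\geq4$.
\end{coro}
\begin{proof}
If $n-2r$ is bounded, we use $N(A_n,r)\geq1$ from \cite{fl2}. Otherwise Proposition~\ref{conA} applies with $\kappa\geq n-2r-15$, and \eqref{eq:choices} bounds the number of choices for $\rho_0$ from below. The group $\Gamma_{\geq1}$ has at most nine orbits, so its centraliser has order at most $n^9$. Hence $N(A_n,r)\geq((n-2r)!)^{1/4}n^{-O(1)}$.
\end{proof}

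Corollaries~\ref{upperS} and~\ref{lowerS} give Theorem~\ref{mainS}, the statement about $c_\kappa$ following from Stirling's formula. Corollaries~\ref{upperA}, \ref{lowerS} and~\ref{lowerA} give Theorem~\ref{mainA}.

\begin{thebibliography}{99}
\bibitem{BPR} H. Baik, B. Petri and J. Raimbault, \emph{Subgroup growth of right-angled Artin and Coxeter groups}, J. London Math. Soc. \textbf{101} (2020), 556--588.
\bibitem{CFL} P. J. Cameron, M. E. Fernandes and D. Leemans, \emph{The number of string C-groups of high rank}, Adv. Math. \textbf{453} (2024), 109832.
\bibitem{CFLM} P. J. Cameron, M. E. Fernandes, D. Leemans and M. Mixer, \emph{Highest rank of a polytope for $A_n$}, Proc. London Math. Soc. \textbf{115} (2017), 135--176.
\bibitem{fl} M. E. Fernandes and D. Leemans, \emph{Polytopes of high rank for the symmetric groups}, Adv. Math. \textbf{228} (2011), 3207--3222; corrigendum (with M. Mixer), Adv. Math. \textbf{238} (2013), 506--508.
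\bibitem{fl2} M. E. Fernandes and D. Leemans, \emph{String C-group representations of alternating groups}, Ars Math. Contemp. \textbf{17} (2019), 291--310.
\bibitem{extension} M. E. Fernandes, D. Leemans and M. Mixer, \emph{An extension of the classification of high rank regular polytopes}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8833--8857.
\bibitem{KL} A. Kiefer and D. Leemans, \emph{On pairs of commuting involutions in $\Sym(n)$ and $\Alt(n)$}, Comm. Algebra \textbf{41} (2013), 4408--4418.
\bibitem{survey} D. Leemans, \emph{String C-group representations of almost simple groups: a survey}, in Polytopes and Discrete Geometry, Contemp. Math. \textbf{764}, Amer. Math. Soc., 2021; arXiv:1910.08843.
\bibitem{ARP} P. McMullen and E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.
\bibitem{Muller} T. M\"uller, \emph{Subgroup growth of free products}, Invent. Math. \textbf{126} (1996), 111--131.
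\end{thebibliography}

\end{document}
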